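\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OI}{\{0,1\}}
\newcommand{\KW}{\mathit{KW}}
\newcommand{\OR}{\mathit{OR}}
\newcommand{\E}{\mathbf{E}}
\newcounter{step}
\newcommand{\step}[1]{\par\medskip\refstepcounter{step}\noindent\textbf{\S\thestep.\ #1}\ }

\title{Few patterns and composition with an arbitrary inner function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the composition $U_m\diamond \KW_g$ of the universal relation with the Karchmer--Wigderson game of a function $g$ on $n$ bits, one of the open test cases of the KRW conjecture. Lower bounds beyond the trivial ones were known for random $g$, but not for arbitrary $g$.

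We show that for \emph{every} $g$ its communication complexity is at least $m+D(g)/2-O(\log mn)$, where $D(g)$ is the formula depth. This settles the weak KRW conjecture for this composition. For almost every function of any given depth we obtain the optimal bound $m+D(g)-O(\log mn)$, with no restriction on $m$.

The proofs count \emph{patterns}, that is, vectors of values of $g$ on the rows of the input: a short protocol can distinguish only a few of them, and this lets us convert it into a formula for $g$.

Finally, we allow the outer function $f$ to be arbitrary as well. The weak KRW inequality is shown to hold for all $f$ and $g$, both for monotone formulas and for strong composition, once each of the $k$ inputs of $f$ is replaced by a disjunction of $8k^2$ variables.
\end{abstract}

\section{Introduction}

Let $f:\OI^k\to\OI$ and $g:\OI^n\to\OI$ be non-constant, and let $f\diamond g$ apply $g$ to every row of a $k\times n$ matrix and then $f$ to the results. Write $D$ for formula depth and $L$ for formula size. Karchmer, Raz and Wigderson~\cite{KRW95} conjectured that $D(f\diamond g)\approx D(f)+D(g)$, which would give $\mathsf P\not\subseteq\mathsf{NC}^1$. The \emph{weak} conjecture keeps one of the two summands and asks for a constant fraction of the other.

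A standard test case replaces $f$ by the universal relation. Call $g^m(X)=(g(X_1),\dots,g(X_m))$ the \emph{pattern} of a matrix $X\in\OI^{m\times n}$. In the game $U_m\diamond\KW_g$ Alice and Bob receive such matrices and must find an entry where they differ, but may give up if the two patterns are equal. The obvious protocol costs $m+D(g)+O(\log m)$ bits, and the obvious lower bound is $\max\{m,D(g)\}$. Gavinsky, Meir, Weinstein and Wigderson~\cite{GMWW17} asked whether the two terms add up. For random $g$ and $m\le n^2$ they do, as was recently shown by Chukhin, Kulikov, Mihajlin and Smal~\cite{CKMS26}, who list the case of arbitrary $g$ as unresolved.

We will see (Theorem~\ref{t:every}) that for \emph{every} $g$ and $m$
\[
D(U_m\diamond\KW_g)\ \ge\ m+\tfrac12 D(g)-O(\log mn).
\]
For $m\ge n$ this is also at least $D(g)+m/2-O(\log m)$, so in that range both forms of the weak conjecture hold. For almost every $g$ of any prescribed depth the factor $1/2$ can be dropped (Theorem~\ref{t:almost}).

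We take the notion of patterns from Gavinsky's work on patterned non-determinism~\cite{Gav23}. It shows that if $m$ easy predicates jointly take only $K$ patterns, then the cost of finding the actual pattern is governed by $\log K$ rather than by $m$. The protocol there compares the unknown pattern with a reference pattern and shrinks the family of candidates by one discovered coordinate per round. We invoke no theorem of~\cite{Gav23}, but we too count patterns, here for lower bounds. Near its leaves, a protocol for $U_m\diamond\KW_g$ can distinguish only a few of the $2^m$ patterns. We show that if it recognises $K$ patterns noticeably better than by guessing, then it yields a predictor for $g$ at an extra depth of only about $\log K$.

A comparison with a reference pattern, resembling the one in~\cite{Gav23}, lets us treat an arbitrary outer \emph{function} as well. Let $f_q=f\diamond\OR_q$, where $\OR_q$ is the disjunction of $q=8k^2$ bits. This padding changes $\log L(f)$ by only $O(\log k)$. We will see (Theorem~\ref{t:outer}) that for all $f$ and $g$
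\[
\log L(\KW_{f_q}\circledast\KW_g)\ \ge\ \log L(f)+\Omega(D(g))-O(\log kn),
\]
where $\circledast$ is strong composition. The same inequality holds for the monotone formula size of $f_q\diamond g$. Since $f_q\diamond g=f\diamond(\OR_q\diamond g)$, the weak monotone KRW conjecture for formula size thus holds for every outer function and the disjunction of $q$ copies of any inner function.

Two things are not proved here. We do not reach the coefficient $1$ for every $g$, and we do not remove the padding from the last result.

\subsection*{Related work}

Composition theorems are known for two universal relations~\cite{EIRS01,HW93} and for an arbitrary outer function with a universal inner relation~\cite{GMWW17,KM18}. For $U_m\diamond\KW_g$, Mihajlin and Smal~\cite{MS21} proved the bound $1.5n-o(n)$ for $m=n$ and some $g$. Wu~\cite{Wu23} obtained $m+n-O(\sqrt m)$ for almost every $g$ in a range of $m$, and~\cite{CKMS26} improved this to $m+n-O(\log n)$ for $m\le n^2$.

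For arbitrary $g$, Dinur and Meir~\cite{DM16} proposed to show that the game stays hard on all subsets of density about $2^{-m}$ in a suitable core. The closest work to ours is~\cite{CKMS26}. It proves such hardness at density about $1/3$, and refutes the version of the proposal whose losses depend on $m$ only. We borrow from it the translation of protocols into formulas (Lemma~\ref{l:translate}) and the combination of a hard-core distribution with a hybrid argument. Our contribution is to reach density $2^{1-m}$ by paying for the number of patterns.

The monotone KRW conjecture was proved by de Rezende, Meir, Nordstr\"om, Pitassi and Robere~\cite{dR24} for inner functions whose hardness comes from a lifting theorem. For strong composition, Meir~\cite{Meir25} showed that for every $f$ \emph{some} $g$ gives the lower bound $\log L(f)+n-0.96k-O(\log kn)$, and~\cite{CKM25} treats parity composed with a random function. To our knowledge, no earlier result in either setting applies to every inner function.

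Sampling the remaining rows in Lemma~\ref{l:few} is in the spirit of direct product proofs~\cite{GNW11}, and forced agreement between tuples, used in Section~\ref{s:outer}, also appears in~\cite{KM18,Meir25}. A close relative of the search theorem of~\cite{Gav23} is Dobzinski's menu reconstruction theorem~\cite{Dob16}.

\section{Preliminaries and definitions}

Logarithms are to base $2$ and $[k]=\{1,\dots,k\}$. Throughout, $g:\OI^n\to\OI$ is non-constant and $m,n\ge2$. All hidden constants are absolute.

\subsection{Formulas and communication games}

A \emph{formula} is a binary tree of $\wedge$ and $\vee$ gates whose leaves are literals or constants. Its \emph{size} is the number of non-constant leaves. It is \emph{monotone} if no variable is negated, and we write $D^+$ and $L^+$ for monotone depth and size. For a communication game, $D$ and $L$ denote the least depth and the least number of leaves of a deterministic protocol. In $\KW_g$ Alice gets $x\in g^{-1}(1)$, Bob gets $y\in g^{-1}(0)$, and they must find $j$ with $x_j\ne y_j$. It has the same $D$ and $L$ as $g$~\cite{KW90}.

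\begin{definition}[$U_m\diamond\KW_g$]
Alice gets $X$ and Bob gets $Y$, both in $\OI^{m\times n}$. They must output $(i,j)$ with $X_{ij}\ne Y_{ij}$, or reject. Rejecting is allowed only if $g^m(X)=g^m(Y)$.
\end{definition}

The inputs $(X,X)$ must be rejected, at different leaves for different patterns. Hence every protocol for this game has at least $2^m$ leaves.

\begin{definition}[$\KW_f\circledast\KW_g$, strong composition]
Alice gets $X\in(f\diamond g)^{-1}(1)$ and Bob gets $Y\in(f\diamond g)^{-1}(0)$. They must output $(i,j)$ with $X_{ij}\ne Y_{ij}$ and $g(X_i)\ne g(Y_i)$.
\end{definition}

\begin{fact}[\cite{Val84}]\label{f:maj}
The majority of $N$ bits has a monotone formula of depth $O(\log N)$.
\end{fact}

\begin{fact}[\cite{Spi71,Weg83}]\label{f:bal}
A formula of size $s\ge1$ is equivalent to one of depth $O(\log s)$, which can be taken monotone if the original is.
\end{fact}

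\subsection{Hard pairs and measures}

A \emph{pair} for $g$ consists of distributions $\mu_0$ on $g^{-1}(0)$ and $\mu_1$ on $g^{-1}(1)$. The \emph{advantage} of $\psi:\OI^n\to\OI$ is $\E_{\mu_1}\psi-\E_{\mu_0}\psi$. The pair is \emph{$\varepsilon$-hard} for a family $\mathcal F$ if no member of $\mathcal F$ has advantage above $\varepsilon$. The following is a form of the hard-core lemma~\cite{Imp95}.

\begin{lemma}\label{l:hard}
Let $\mathcal F$ contain both constant functions and let $0<\varepsilon\le1$. Either $g$ has a pair that is $\varepsilon$-hard for $\mathcal F$, or $g$ is the majority of $O(n/\varepsilon^2)$ members of $\mathcal F$.
\end{lemma}

\begin{proof}
Suppose some distribution on $\mathcal F$ agrees with $g$ at each point with probability at least $1/2+\varepsilon/4$. By Hoeffding's inequality and the union bound, the majority of $O(n/\varepsilon^2)$ samples equals $g$ with positive probability.

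Otherwise, by the minimax theorem, there is a distribution $\pi$ on $\OI^n$ under which every $\psi\in\mathcal F$ agrees with $g$ with probability below $1/2+\varepsilon/4$. The constants show that $|\pi(g^{-1}(1))-1/2|<\varepsilon/4$. Let $\mu_b$ be $\pi$ conditioned on $g=b$. Then $(\mu_0+\mu_1)/2$ is within statistical distance $\varepsilon/4$ of $\pi$, so under it $\psi$ agrees with $g$ with probability below $1/2+\varepsilon/2$. This probability is $1/2$ plus half the advantage.
\end{proof}

Together with Fact~\ref{f:maj} this gives the following.

\begin{corollary}\label{c:hard}
There is a constant $C$ such that $g$ has an $\varepsilon$-hard pair for formulas of depth at most $d$ whenever $D(g)>d+C\log(n/\varepsilon)$, and for formulas of size at most $s\ge1$ whenever $L(g)>s\cdot(n/\varepsilon)^C$. For monotone $g$ the same holds with monotone formulas, $D^+$ and $L^+$.
\end{corollary}

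Consider all formulas whose non-constant leaves are taken from a fixed set of literals. A \emph{measure} on them is a non-negative function $e$ that depends only on the function computed and satisfies $e(\phi\wedge\phi'),\,e(\phi\vee\phi')\le e(\phi)+e(\phi')$. The next lemma uses a standard way of cutting formulas into pieces (cf.~\cite{IMZ12}).

\begin{lemma}\label{l:cut}
Let $e$ be a measure, and let $\phi$ have depth $d$, size $L$ and $e(\phi)>2$.
\begin{enumerate}
\item[(a)] If $e\le2$ on formulas of depth at most $h\in\{0,1,\dots\}$, then $d\ge\log e(\phi)+h-1$.
\item[(b)] If $e\le2$ on formulas of size at most $s\ge1$, then $L\ge e(\phi)\cdot s/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $d>h$, and $\phi$ is an $\wedge/\vee$-combination of at most $2^{d-h}$ subformulas of depth at most $h$.

(b) We have $L>s$, and we may assume that there are no constant leaves. Call a node \emph{big} if its subformula has size above $s$, and \emph{small} otherwise. There are $t\le L/s$ big nodes with two small children and $t-1$ with two big children. The remaining big nodes have one small child each and form fewer than $2t$ paths.

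Cut each path greedily into segments, so that the small subformulas hanging from a segment have total size at most $s$, while for two consecutive segments the total exceeds $s$. This makes at most $2L/s+2t\le4L/s$ segments. If $z$ is the value of the big node just below a segment, then the segment computes $\phi_0\vee(\phi_1\wedge z)$, where $\phi_b$ results from setting $z=b$ and has size at most $s$. So $\phi$ is equivalent to an $\wedge/\vee$-combination of at most $2t+8L/s\le10L/s$ formulas of size at most $s$.
\end{proof}

\section{Composition with the universal relation}

\begin{definition}[Pattern formulas]
A \emph{pattern formula} $\phi(X,p)$ is a formula whose non-constant leaves are literals of $X\in\OI^{m\times n}$ or unnegated variables $p_c$, $c\in\OI^m$. It \emph{decodes} $X$ if $\phi(X,p)=p_{g^m(X)}$ for all $p$.
\end{definition}

\begin{lemma}[\cite{CKMS26}]\label{l:translate}
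Let $\emptyset\ne\mathcal X\subseteq\OI^{m\times n}$. A protocol for $U_m\diamond\KW_g$ on $\mathcal X\times\mathcal X$ yields a pattern formula of no greater depth and size that decodes all of $\mathcal X$ and contains $p_c$ only for $c\in g^m(\mathcal X)$.
\end{lemma}

\begin{proof}
Remove the unreachable nodes and contract those left with one child. Turn Alice's nodes into $\vee$ and Bob's into $\wedge$. At a leaf with output $(i,j)$, put the literal of $X_{ij}$ that is true on Alice's inputs and false on Bob's. At a rejecting leaf all inputs of both players have the same pattern $c$; put $p_c$ there.

Let $X\in\mathcal X$ have pattern $c$. By induction from the leaves, if $p_c=1$ then every node whose rectangle contains $X$ on Alice's side evaluates to $1$. Likewise, if $p_c=0$ then every node whose rectangle contains $X$ on Bob's side evaluates to $0$. Apply this to the root.
\end{proof}

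For $S\subseteq\OI^m$, let $1_S$ be the assignment with $p_c=1$ exactly for $c\in S$, and put
\[
\phi_S(X)=\phi(X,1_S)\wedge\neg\phi(X,1_{\OI^m\setminus S}).
\]
For a string $w$ of length at most $m$, write $\phi_w$ for $\phi_S$ with $S$ the set of patterns that begin with $w$. As $\phi$ is monotone in $p$, we have $\phi_S\le\phi_{S'}$ for $S\subseteq S'$, and $\phi_S\cdot\phi_{S'}=0$ for disjoint $S$ and $S'$. Therefore
\begin{equation}\label{e:split}
\phi_{w0}+\phi_{w1}\le\phi_w\qquad\text{for }|w|<m.
\end{equation}
Moreover, $\phi_w\equiv0$ unless $w$ is a prefix of some $c$ for which $p_c$ occurs in $\phi$.

Given a pair $(\mu_0,\mu_1)$, let $\mu=(\mu_0+\mu_1)/2$ and $\mu_w=\mu_{w_1}\times\dots\times\mu_{w_{|w|}}$, and define
\[
e(\phi)=\sum_{c\in\OI^m}\E_{X\sim\mu_c}\,\phi_c(X).
\]
If $\phi$ is a conjunction or a disjunction of two formulas and $\phi_c(X)=1$, then the same equality holds for one of the two. So $e$ is a measure. Also,
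\begin{equation}\label{e:root}
e(\phi)\ge2^m\cdot\mu^m(\mathcal X)\qquad\text{if $\phi$ decodes all of $\mathcal X$.}
\end{equation}
A formula that guesses one fixed pattern has measure $1$.

\subsection{Few patterns vs.\ hard pairs}

How can a formula do better than guessing? The next lemma says that it has to know something about $g$, and that extracting this knowledge costs only as much as the number of its patterns.

\begin{lemma}\label{l:few}
Let $\phi$ be a pattern formula that contains at most $K$ distinct variables $p_c$ and reads at most $r\ge1$ rows of $X$. If $e(\phi)>2$, then some $\psi:\OI^n\to\OI$ has advantage at least $1/(8r^2)$ and is a disjunction of at most $K$ functions, each obtained from some $\phi_w$ by fixing all rows but one.
\end{lemma}

In particular, if $\phi$ has depth $d$ and size $s$, then $\psi$ has depth at most $d+1+\lceil\log K\rceil$ and size at most $2Ks$.

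\begin{proof}\setcounter{step}{0}
For $0\le i\le m$ define
\[
e_i=\max_{T\in\OI^{(m-i)\times n}}\ \sum_{w\in\OI^i}\E_{V\sim\mu_w}\,\phi_w(V,T),
\]
where $(V,T)$ is the matrix with first $i$ rows $V$ and remaining rows $T$. Then $e_0\le1$ and $e_m=e(\phi)>2$.

For $i\ge1$, let $T_i$ attain the maximum in $e_i$, and for $b\in\OI$ and $x\in\OI^n$ put
\[
\tau_{i,b}(x)=\sum_{w\in\OI^{i-1}}\E_{V\sim\mu_w}\,\phi_{wb}(V,x,T_i).
\]

\step{Always $0\le\tau_{i,1}\le e_{i-1}$ and $\E_{\mu_1}\tau_{i,1}-\E_{\mu_0}\tau_{i,1}\ge e_i-e_{i-1}$.}\label{p:gap}
The rows $(x,T_i)$ are one of the choices in the maximum that defines $e_{i-1}$. So by~\eqref{e:split}, $\tau_{i,0}(x)+\tau_{i,1}(x)\le e_{i-1}$ for \emph{every} $x$. Hence
\[
e_i=\E_{\mu_0}\tau_{i,0}+\E_{\mu_1}\tau_{i,1}\le e_{i-1}-\E_{\mu_0}\tau_{i,1}+\E_{\mu_1}\tau_{i,1}.
\]

\step{For some $i$ we have $e_{i-1}\le2$ and $e_i-e_{i-1}\ge1/r$.}\label{p:jump}
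If $\phi$ does not read row $i$, then $\tau_{i,1}$ is constant, and $e_i\le e_{i-1}$ by \S\ref{p:gap}. So at most $r$ increments are positive. The increments up to the first index with $e_i>2$ sum to more than $1$, and one of them is as required.

\medskip
Fix this $i$ and write $\tau=\tau_{i,1}$. Let $W$ be the set of those $w\in\OI^{i-1}$ that are prefixes of a pattern occurring in $\phi$. Then $|W|\le K$, and only these $w$ contribute to $\tau$. Put $\rho=1/(4r)$ and draw $\psi$ as follows.

\begin{mdframed}
\begin{enumerate}
\item Select each $w\in W$ independently with probability $\rho$.
\item For each selected $w$, draw $V_w\sim\mu_w$ independently.
\item Let $\psi(x)=\bigvee_{w\text{ selected}}\phi_{w1}(V_w,x,T_i)$.
\end{enumerate}
\end{mdframed}

\step{The expected advantage of $\psi$ is at least $1/(8r^2)$.}
For fixed $x$, the event $\psi(x)=1$ is a union of independent events whose probabilities sum to $\rho\tau(x)\le2\rho$. By the Bonferroni inequalities,
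\[
\rho\tau(x)-2\rho^2\le\Pr[\psi(x)=1]\le\rho\tau(x).
\]
By \S\ref{p:gap} and \S\ref{p:jump} the expected advantage is at least $\rho/r-2\rho^2=1/(8r^2)$. Some outcome attains this.
\end{proof}

We obtain a dense-core statement of the kind proposed in~\cite{DM16}, with a weighted core and a loss that depends on the number of patterns.

\begin{corollary}
For every $g$ and $m$ there is a distribution $\mu$ on $\OI^n$ with the following property. If $\mu^m(\mathcal X)>2^{1-m}$ and $|g^m(\mathcal X)|=K$, then every protocol for $U_m\diamond\KW_g$ on $\mathcal X\times\mathcal X$ has depth at least $D(g)-\log K-O(\log mn)$.
\end{corollary}

\begin{proof}
We may assume that $D(g)$ exceeds a large multiple of $\log mn$. By Corollary~\ref{c:hard}, take a pair that is $1/(9m^2)$-hard for depth $D(g)-O(\log mn)$. Apply Lemma~\ref{l:translate}, inequality~\eqref{e:root} and Lemma~\ref{l:few} with $r=m$.
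\end{proof}

\subsection{Every inner function}

A small formula cannot contain many patterns, and this is all that remains to be used.

\begin{theorem}\label{t:every}
For every non-constant $g:\OI^n\to\OI$ and every $m$,
\begin{align*}
D(U_m\diamond\KW_g)&\ge m+\tfrac12D(g)-O(\log mn),\\
D(U_m\diamond\KW_g)&\ge m+\Omega(D(g))-O(\log n),\\
L(U_m\diamond\KW_g)&\ge 2^m\sqrt{L(g)}\,\big/\,(mn)^{O(1)}.
\end{align*}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:translate} and~\eqref{e:root}, a protocol gives a pattern formula of no greater depth and size whose measure is at least $2^m>2$, whichever pair is used.

For an integer $h\ge0$ put $r=\min\{m,2^h\}$, and call $h$ \emph{good} if $g$ has a pair that is $1/(9r^2)$-hard for depth $2h+1$. A pattern formula of depth at most $h$ contains at most $2^h$ patterns and reads at most $r$ rows. So for such a pair, Lemma~\ref{l:few} shows that its measure is at most $2$. By Lemma~\ref{l:cut}(a),
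\[
D(U_m\diamond\KW_g)\ge m+h-1\qquad\text{for every good $h$.}
\]
By Corollary~\ref{c:hard}, $h$ is good whenever $D(g)>2h+1+C\log(9nr^2)$. Using $r\le m$ gives the first bound, and using $r\le2^h$ gives the second. If no $h$ satisfies this condition, then $D(g)=O(\log n)$ and both follow from the trivial bound $m$.

For size, let $s=\sqrt{L(g)}/(mn)^{C'}$ with $C'$ a large constant. If $s<1$, the trivial bound $2^m$ suffices. Otherwise $g$ has a pair that is $1/(9m^2)$-hard for size $2s^2$. By Lemma~\ref{l:few}, pattern formulas of size at most $s$ have measure at most $2$, and Lemma~\ref{l:cut}(b) gives the bound $2^ms/20$.
\end{proof}

Every function of $t$ variables has depth at most $t+\lceil\log t\rceil$, via its DNF. So for $m\ge n$ the first bound is at least $D(g)+m/2-O(\log m)$, as stated in the introduction.

\subsection{Almost every inner function}

The factor $1/2$ arose because $\psi$ contains $K$ copies of $\phi$. To \emph{describe} $\psi$, one copy is enough.

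\begin{theorem}\label{t:almost}
For all $m$ and all integers $h\ge0$, the number of functions $g:\OI^n\to\OI$ with $D(U_m\diamond\KW_g)<m+h-1$ is at most $2^{O(2^hm^5n^2)}$.

Consequently, let $d$ be an integer with $\lceil\log n\rceil<d\le n+\lceil\log n\rceil$. Then all but a $2^{-\Omega(2^d/n)}$ fraction of the non-constant functions of depth at most $d$ satisfy
\[
D(U_m\diamond\KW_g)\ge m+d-O(\log mn).
\]
\end{theorem}

\begin{proof}
Let $\mathcal F$ consist of the constants and of all functions of the form described in Lemma~\ref{l:few}, with $\phi$ of depth at most $h$ and $K=2^h$. This family does not depend on $g$. A member is specified by $\phi$ and by at most $2^h$ strings $w$, each with a choice of the free row and a fixing of the others. This takes $O(2^hmn)$ bits.

If $g$ has a pair that is $1/(9m^2)$-hard for $\mathcal F$, then $D(U_m\diamond\KW_g)\ge m+h-1$, exactly as in the previous proof. By Lemma~\ref{l:hard}, every other $g$ is a majority of $O(m^4n)$ members of $\mathcal F$. This proves the first statement.

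For the second, let $t=d-\lceil\log n\rceil$. The non-constant functions of the first $t$ variables have depth at most $d$, and there are at least $2^{2^t-1}$ of them. Choose $h=t-O(\log mn)$ so that the count above is at most $2^{2^{t-2}}$. (If this makes $h$ negative, the claimed bound is trivial.) The exceptions then form at most a $2^{-2^{t-2}}$ fraction.
\end{proof}

The largest value of $d$ covers all non-constant functions and gives $m+n-O(\log mn)$ for almost every $g$. This extends the theorem of~\cite{CKMS26} beyond $m\le n^2$.

\section{Composition with an arbitrary outer function}\label{s:outer}

Let $f:\OI^k\to\OI$ be non-constant, let $q\ge8k^2$ and put $f_q=f\diamond\OR_q$. The rows of an input to $f_q\diamond g$ are indexed by $(i,u)\in[k]\times[q]$, and those with the same $i$ form \emph{block} $i$.

\begin{theorem}\label{t:outer}
There is a constant $\gamma>0$ such that for all non-constant $f$ and $g$,
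\[
\log L(\KW_{f_q}\circledast\KW_g)\ge\log L(f)+\gamma D(g)-O(\log kn).
\]
If $f$ and $g$ are monotone, then also
\[
\log L^+(f_q\diamond g)\ge\log L^+(f)+\gamma D^+(g)-O(\log kn).
\]
\end{theorem}

We will hide one row of value $1$ at a random position in every block. A shallow formula cannot tell where these rows are. Comparing their pattern with a reference pattern will show that such a formula can therefore do almost none of the work of computing $f$.

The two statements are proved together, and we refer to the second as \emph{the monotone case}.

\paragraph{Oriented formulas.}
Introduce a variable $v_{i,u,o,\ell}$ for every row $(i,u)$, every $o\in\OI$ and every literal $\ell$ over $n$ bits. An \emph{oriented formula} is a monotone formula in these variables. In the monotone case we allow only the variables with $o=1$ and $\ell$ unnegated. A matrix $X$ defines two assignments:
\[
\alpha(X)_{i,u,o,\ell}=[g(X_{i,u})=o]\wedge\ell(X_{i,u}),\qquad
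\beta(X)_{i,u,o,\ell}=[g(X_{i,u})=o]\vee\ell(X_{i,u}).
\]

A protocol for the strong composition gives an oriented formula $\Phi$ of no greater size such that
\begin{equation}\label{e:orient}
\Phi(\alpha(X))=1\ \text{ if }(f_q\diamond g)(X)=1,\qquad
\Phi(\beta(X))=0\ \text{ if }(f_q\diamond g)(X)=0.
\end{equation}
Indeed, consider a reachable leaf whose output lies in row $(i,u)$. On that row all of Alice's inputs have one $g$-value $o$ and satisfy one literal $\ell$, while all of Bob's inputs have the value $1-o$ and falsify $\ell$. Label the leaf by $v_{i,u,o,\ell}$ and argue as in Lemma~\ref{l:translate}.

A monotone formula for $f_q\diamond g$ also satisfies~\eqref{e:orient}, if we read its variables as having $o=1$. On these variables $\alpha$ replaces the rows of value $0$ by $0^n$ and $\beta$ replaces the rows of value $1$ by $1^n$, which preserves the pattern.

\paragraph{The measure.}
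Fix a pair $(\mu_0,\mu_1)$ and consider the following \emph{real} experiment.

\begin{mdframed}
\begin{enumerate}
\item Draw $c\in[q]^k$ uniformly.
\item For each $i$, draw $Z_{i,c_i}\sim\mu_1$.
\item For each $i$, draw $y_i\sim\mu_0$, and $Z_{i,u}\sim\mu_0$ for all $u\ne c_i$.
\end{enumerate}
All rows are drawn independently given $c$.
\end{mdframed}

Thus $c$ encodes the pattern of $Z$. The \emph{ideal} experiment is the same, except that it uses $\mu_0$ in the second step as well. There $c$ is independent of $Z$.

For an outcome $(c,Z,y)$ of either experiment and $\sigma\in\{0,1,*\}^k$, define assignments $\alpha_\sigma$ and $\beta_\sigma$ by their values on $v_{i,u,o,\ell}$:
\[
\begin{array}{l|l|l}
 & \alpha_\sigma & \beta_\sigma\\ \hline
u\ne c_i,\ o=1 & 0 & \ell(Z_{i,u})\\
u\ne c_i,\ o=0 & \ell(Z_{i,u}) & 1\\
u=c_i,\ o=1 & [\sigma_i\ne0]\wedge\ell(Z_{i,u}) & [\sigma_i=1]\vee\ell(y_i)\\
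u=c_i,\ o=0 & [\sigma_i\ne1]\wedge\ell(y_i) & [\sigma_i=0]\vee\ell(Z_{i,u})
\end{array}
\]
Replacing a star by a bit can only decrease $\alpha_\sigma$ and increase $\beta_\sigma$. For $a\in\OI^k$ we have $\alpha_a\le\beta_a$.

For an oriented formula $\phi$ let
\[
A=\{a\in\OI^k\mid\phi(\alpha_a)=1\},\qquad B=\{a\in\OI^k\mid\phi(\beta_a)=0\}.
\]
These sets are disjoint. Let $\lambda(\phi)$ be the least size of a formula in $a$ that is $1$ on $A$ and $0$ on $B$. In the monotone case we require this formula to be monotone. One exists, because $A$ is then closed upwards and $B$ downwards.

A disjunction takes the union of the sets $A$ and the intersection of the sets $B$, and a conjunction does the reverse. Hence $\lambda$ is a measure. The table shows that $\lambda\le1$ for a single variable, and $\lambda=0$ for a constant. So $\lambda(\phi)$ is at most the size of $\phi$. In this section $e(\phi)$ denotes the expectation of $\lambda(\phi)$ in the real experiment, which is again a measure.

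In the real experiment, let $Z[a]$ be $Z$ with row $(i,c_i)$ replaced by $y_i$ whenever $a_i=0$. Then $(f_q\diamond g)(Z[a])=f(a)$, and by the table $\alpha_a=\alpha(Z[a])$ and $\beta_a=\beta(Z[a])$. So~\eqref{e:orient} implies
\begin{equation}\label{e:top}
e(\Phi)\ge L(f),\qquad\text{and in the monotone case }\ e(\Phi)\ge L^+(f).
\end{equation}

\begin{lemma}\label{l:shallow}
Let $h\ge1$ be an integer and $\varepsilon=2^{-h-3}/k$. Suppose the pair is $\varepsilon$-hard for formulas of depth $2h+1$ (monotone formulas, in the monotone case). Then $e(\phi)\le2$ for every oriented formula $\phi$ of depth at most $h$.
\end{lemma}

\begin{proof}\setcounter{step}{0}
Call $\sigma$ \emph{alive} if $\phi(\alpha_\sigma)=1$ and $\phi(\beta_\sigma)=0$. An alive $\sigma$ contains a star, and it stays alive when a bit is replaced by a star. Write $\sigma^{i\to b}$ for $\sigma$ with coordinate $i$ set to $b$. Define $\Delta(\sigma)=0$ if $\sigma$ is not alive, and otherwise
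\[
\Delta(\sigma)=1+\min_{i:\,\sigma_i=*}\ \max_{b\in\OI}\Delta(\sigma^{i\to b}).
\]
Let $\Delta=\Delta(*^k)$.

\step{Always $\lambda(\phi)\le\sum_{t=1}^{\Delta}2^t$.}\label{p:tree}
By induction on $\Delta(\sigma)$ we build a formula in the starred variables, of size at most $2^{\Delta(\sigma)+1}-2$, that separates the members of $A$ consistent with $\sigma$ from those of $B$. If $\sigma$ is not alive, one of these two sets is empty and a constant will do.

Otherwise take the minimising $i$ and the formulas $\psi_b$ for $\sigma^{i\to b}$, and use $(\neg a_i\wedge\psi_0)\vee(a_i\wedge\psi_1)$. In the monotone case use $\psi_0\vee(a_i\wedge\psi_1)$. This is correct because $B$ is closed downwards and $\psi_0$ does not read $a_i$, so $\psi_0$ vanishes on every member of $B$ consistent with $\sigma$.

\medskip
We now choose the reference patterns. Given $Z$ and $\sigma$, suppose there are $c'$ and $y'$ such that $\phi(\alpha_\sigma)=1$ for the outcome $(c',Z,y')$. Fix one such choice and denote it by $(c^\sigma,y^\sigma)$. It depends on $Z$ and $\sigma$ only.

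\step{If $\sigma$ is alive for $(c,Z,y)$, then $c_i=c^\sigma_i$ for some $i$ with $\sigma_i=*$.}\label{p:ref}
The reference exists, since $(c,y)$ is itself a candidate. Let $\alpha'$ be the assignment $\alpha_\sigma$ of the outcome $(c^\sigma,Z,y^\sigma)$, and let $\beta_\sigma$ be that of $(c,Z,y)$. As $\phi(\alpha')=1$ and $\phi(\beta_\sigma)=0$, some variable $v_{i,u,o,\ell}$ is $1$ in $\alpha'$ and $0$ in $\beta_\sigma$.

Suppose $o=1$. The value in $\alpha'$ forces $u=c^\sigma_i$, $\sigma_i\ne0$ and $\ell(Z_{i,u})=1$. The value in $\beta_\sigma$ then excludes $u\ne c_i$ and forces $\sigma_i\ne1$.

Suppose $o=0$. The value in $\beta_\sigma$ forces $u=c_i$, $\sigma_i\ne0$ and $\ell(Z_{i,u})=0$. The value in $\alpha'$ then excludes $u\ne c^\sigma_i$ and forces $\sigma_i\ne1$.

\step{In the ideal experiment $\Pr[\Delta\ge t]\le(4k)^{-t}$.}\label{p:ideal}
Condition on $Z$, which leaves $c$ uniform. Suppose $\Delta\ge t$ and start from $\sigma=*^k$. In each of $t$ rounds, take $i$ as in \S\ref{p:ref} and replace $\sigma$ by a $\sigma^{i\to b}$ with $\Delta(\sigma^{i\to b})\ge\Delta(\sigma)-1$. At the start of every round $\sigma$ is alive.

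There are at most $(2k)^t$ sequences of $t$ pairs $(i,b)$. Each sequence determines the references used along the way, and so prescribes $t$ distinct coordinates of $c$. The probability is therefore at most $(2k/q)^t\le(4k)^{-t}$.

\medskip
Let $\Lambda=\lceil\log k\rceil+1$ and $T=\lceil(h+1)/\Lambda\rceil$. Then $T\le h+1$, $(T-1)\Lambda\le h$ and $(4k)^{-T}\le2^{-\Lambda T}\le2^{-h-1}$.

\step{In the real experiment $\Pr[\Delta\ge t]\le(4k)^{-t}+k\varepsilon$ for $1\le t\le T$.}\label{p:real}
Fix $c$, $y$ and all rows of $Z$ except one row $x=Z_{j,c_j}$. Each entry of the table is then a constant or a literal of $x$. So the event that $\sigma$ is alive is a formula in $x$ of depth at most $h+1$. In the monotone case $\beta_\sigma$ does not depend on $x$, and this formula is monotone.

If $\sigma$ has no star, then $\Delta(\sigma)=0$. Otherwise, for $t\ge1$,
\[
[\Delta(\sigma)\ge t+1]=\bigwedge_{i:\,\sigma_i=*}\ \bigvee_{b\in\OI}[\Delta(\sigma^{i\to b})\ge t].
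\]
Hence for $t\le T$ the event $\Delta\ge t$ is a formula in $x$ of depth at most $h+1+(T-1)\Lambda\le2h+1$, monotone in the monotone case. Drawing $x$ from $\mu_1$ instead of $\mu_0$ thus raises its probability by at most $\varepsilon$. Do this for $j=1,\dots,k$ in turn and apply \S\ref{p:ideal}.

\step{The measure of $\phi$ is at most $2$.}
Use \S\ref{p:tree} when $\Delta<T$, and the bound $\lambda(\phi)\le2^h$ otherwise. By \S\ref{p:real},
\[
e(\phi)\le\sum_{t=1}^{T-1}2^t\big((4k)^{-t}+k\varepsilon\big)+2^h\big(2^{-h-1}+k\varepsilon\big)
\le1+\tfrac12+3\cdot2^hk\varepsilon<2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:outer}]
In the monotone case read $D^+$ and $L^+$ for $D$ and $L$. Let $\Phi$ be the oriented formula obtained from an optimal protocol or formula. By~\eqref{e:top}, applied with any pair, its size is at least $L(f)$. This proves the theorem when $D(g)=O(\log kn)$.

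We may also assume $L(f)>2$. Indeed, fixing all rows but a suitable one leaves a copy of $\KW_g$ (or of $g$), and $\log L(g)=\Omega(D(g))$ by Fact~\ref{f:bal}. For $L(f)\le2$ this is already the claimed bound.

By Corollary~\ref{c:hard}, a pair as in Lemma~\ref{l:shallow} exists as long as $D(g)>2h+1+C\log(2^{h+3}kn)$. So we can take $h\ge1$ with $h=\Omega(D(g))-O(\log kn)$. By Fact~\ref{f:bal} there is $s=2^{\Omega(h)}$ such that every oriented formula of size at most $s$ is equivalent to one of depth at most $h$, and hence has measure at most $2$. By Lemma~\ref{l:cut}(b) and~\eqref{e:top}, the size of $\Phi$ is at least $L(f)\cdot s/20$.
\end{proof}

\section{Conclusions}

We have used nothing about the inner function except the existence of a hard pair. In both arguments a small piece of a protocol has little knowledge of the pattern, and therefore makes only constant progress on the outer problem. This gave:
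\begin{itemize}
\item the weak KRW conjecture for $U_m\diamond\KW_g$ and every $g$, together with the full conjecture, up to $O(\log mn)$, for almost every $g$ of each depth;
\item the weak KRW inequality for every two functions, in the monotone setting and for strong composition, after padding the outer function by disjunctions.
\end{itemize}

Can the coefficient $1/2$ in Theorem~\ref{t:every} be raised to $1$? By the first part of Theorem~\ref{t:almost}, a function for which it cannot would have a description much shorter than its formula size. Can Theorem~\ref{t:outer} be proved with $q=1$? The padding is used only to make agreement with a reference pattern unlikely, and we do not know a substitute for it.

\begin{thebibliography}{dRMNPR24}\small

\bibitem[CKM25]{CKM25} N.~Chukhin, A.~S.~Kulikov and I.~Mihajlin. Toward better depth lower bounds: strong composition of XOR and a random function. \emph{STACS}, 2025.

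\bibitem[CKMS26]{CKMS26} N.~Chukhin, A.~S.~Kulikov, I.~Mihajlin and A.~V.~Smal. Solving one of many instances is almost as hard as solving one. arXiv:2611.36230, 2026.

\bibitem[DM16]{DM16} I.~Dinur and O.~Meir. Toward the KRW composition conjecture: cubic formula lower bounds via communication complexity. \emph{CCC}, 2016.

\bibitem[Dob16]{Dob16} S.~Dobzinski. Computational efficiency requires simple taxation. \emph{FOCS}, 2016.

\bibitem[dRMNPR24]{dR24} S.~F.~de Rezende, O.~Meir, J.~Nordstr\"om, T.~Pitassi and R.~Robere. KRW composition theorems via lifting. \emph{Computational Complexity} 33, 2024.

\bibitem[EIRS01]{EIRS01} J.~Edmonds, R.~Impagliazzo, S.~Rudich and J.~Sgall. Communication complexity towards lower bounds on circuit depth. \emph{Computational Complexity} 10, 2001.

\bibitem[Gav23]{Gav23} D.~Gavinsky. Patterned non-determinism in communication complexity. arXiv:2311.02659, 2023.

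\bibitem[GMWW17]{GMWW17} D.~Gavinsky, O.~Meir, O.~Weinstein and A.~Wigderson. Toward better formula lower bounds: the composition of a function and a universal relation. \emph{SIAM Journal on Computing} 46, 2017.

\bibitem[GNW11]{GNW11} O.~Goldreich, N.~Nisan and A.~Wigderson. On Yao's XOR-lemma. In \emph{Studies in Complexity and Cryptography}, Springer, 2011.

\bibitem[HW93]{HW93} J.~H\aa stad and A.~Wigderson. Composition of the universal relation. In \emph{Advances in Computational Complexity Theory}, AMS, 1993.

\bibitem[Imp95]{Imp95} R.~Impagliazzo. Hard-core distributions for somewhat hard problems. \emph{FOCS}, 1995.

\bibitem[IMZ12]{IMZ12} R.~Impagliazzo, R.~Meka and D.~Zuckerman. Pseudorandomness from shrinkage. \emph{FOCS}, 2012.

\bibitem[KM18]{KM18} S.~Koroth and O.~Meir. Improved composition theorems for functions and relations. \emph{APPROX/RANDOM}, 2018.

\bibitem[KRW95]{KRW95} M.~Karchmer, R.~Raz and A.~Wigderson. Super-logarithmic depth lower bounds via the direct sum in communication complexity. \emph{Computational Complexity} 5, 1995.

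\bibitem[KW90]{KW90} M.~Karchmer and A.~Wigderson. Monotone circuits for connectivity require super-logarithmic depth. \emph{SIAM Journal on Discrete Mathematics} 3, 1990.

\bibitem[Mei25]{Meir25} O.~Meir. Toward better depth lower bounds: a KRW-like theorem for strong composition. \emph{SIAM Journal on Computing}, 2025. Preliminary version in \emph{FOCS}, 2023.

\bibitem[MS21]{MS21} I.~Mihajlin and A.~Smal. Toward better depth lower bounds: the XOR-KRW conjecture. \emph{CCC}, 2021.

\bibitem[Spi71]{Spi71} P.~M.~Spira. On time-hardware complexity tradeoffs for Boolean functions. \emph{Hawaii Symposium on System Sciences}, 1971.

\bibitem[Val84]{Val84} L.~G.~Valiant. Short monotone formulae for the majority function. \emph{Journal of Algorithms} 5, 1984.

\bibitem[Weg83]{Weg83} I.~Wegener. Relating monotone formula size and monotone depth of Boolean functions. \emph{Information Processing Letters} 16, 1983.

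\bibitem[Wu23]{Wu23} H.~Wu. An improved composition theorem of a universal relation and most functions via effective restriction. Preprint, 2023.

\end{thebibliography}

\end{document}
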